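\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newcommand{\C}{\mathbb{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\sg}{\mathrm{sg}}
\newcommand{\cext}{\mathcal{E}\mathit{xt}}
\newcommand{\cend}{\mathcal{E}\mathit{nd}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{im}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}

\title{Formality and Moduli of Sheaves on Singular K3 Surfaces}
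\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine all polystable sheaves $E$ on a K3 surface with du Val singularities for which the DG algebra $\RHom(E,E)$ is formal. For degenerate K3 surfaces in families with smooth total space, we give a necessary and sufficient condition in terms of the singularity category. In the du Val case we also show that the reduced moduli space of semistable sheaves is locally a quiver variety, even where formality fails. An example shows that the criterion does not extend to all Gorenstein surfaces with trivial canonical bundle.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $X$ be a polarized complex K3 surface. A point of a moduli space of semistable sheaves on $X$ is represented by a polystable sheaf $E$, and the singularity at that point is controlled by the DG algebra $\RHom(E,E)$. If this algebra is formal, the singularity is the quotient by $\mathrm{Aut}(E)$ of a quadratic cone in $\Ext^1(E,E)$. This motivates the conjecture of Kaledin and Lehn \cite{KL}.

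\begin{conjecture}\label{conj}
$\RHom(E,E)$ is formal for every polystable sheaf $E$ on $X$.
\end{conjecture}

Kaledin and Lehn treated sums of copies of an ideal sheaf of points. Zhang \cite{Zha} treated sheaves whose stable summands all have rank $1$ or all have rank at least $2$, for a generic polarization and a Mukai vector carried by some $\mu$-stable sheaf. Budur and Zhang \cite{BZ} proved the conjecture. It was extended to smooth minimal surfaces of Kodaira dimension $0$ in \cite{BMM,Man}, and to $2$-Calabi--Yau categories by Davison \cite{Dav}.

We recall what Davison's theorem gives for possibly singular surfaces. From now on $X$ is a connected complex projective Gorenstein surface with $\omega_X\cong\cO_X$. Call $E\in D^b(X)$ \emph{polysimple} if $\Ext^{<0}(E,E)=0$ and
$$E=\bigoplus_{i=1}^m E_i^{\oplus n_i},\qquad \dim\Hom(E_i,E_j)=\delta_{ij}.$$
A sheaf which is polystable for some polarization is polysimple.

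\begin{proposition}[{\cite[Section 1.3]{Dav}, with \cite[Proposition 5.12]{BD}}]\label{dav}
If $E$ is a polysimple perfect complex, then $\RHom(E,E)$ is formal.
\end{proposition}

When $X$ is singular, the moduli spaces also contain sheaves which are not perfect. Serre duality fails for their Yoneda algebras, and none of these results applies. In this paper we remove the perfectness assumption.

Let $D_\sg(X)=D^b(X)/\Perf(X)$ be the singularity category. A subscript $\sg$ indicates morphisms in this category or in its DG enhancement. Call $E$ \emph{connected} if it is not a direct sum of two nonzero objects with no Ext groups between them in either direction. Formality can be checked separately on the connected pieces of $E$. A \emph{node} is a singular point of type $A_1$.

\begin{theorem}\label{main}
Assume that $X$ has isolated hypersurface singularities, for instance that $X$ is a K3 surface with du Val singularities. Let $E$ be connected and polysimple. Then $\RHom(E,E)$ is formal exactly in the following cases:
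\begin{enumerate}
\item $E$ is perfect;
\item $E$ is perfect away from the nodes of $X$, and the natural map $\Ext^1(E,E)\to\Ext^1_\sg(E,E)$ is injective.
\end{enumerate}
\end{theorem}

We deduce this from a criterion which allows non-isolated singularities, and which applies in particular to projective Kulikov degenerations.

\begin{theorem}\label{criterion}
Assume that $X$ has isolated hypersurface singularities, or that $X$ is a fiber of a flat morphism from a smooth threefold to a smooth curve. Let $E$ be connected, polysimple and not perfect. Then $\RHom(E,E)$ is formal if and only if
\begin{enumerate}[(i)]
\item $\Ext^1(E,E)\to\Ext^1_\sg(E,E)$ is injective, and
\item $\RHom_\sg(E,E)$ is formal.
\end{enumerate}
\end{theorem}

For the analogues of the bundles and ideal sheaves studied in \cite{Zha}, the answer is as follows.

\begin{corollary}\label{cor}
Let $X$ be a K3 surface with du Val singularities.
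\begin{enumerate}
\item Let $E$ be a stable reflexive sheaf which is not locally free. Then $\RHom(E,E)$ is formal if and only if $E$ is locally free away from the nodes and $H^1(X,\cend\,E)=0$.
\item Let $Z\subset X$ be finite and reduced. Then $\RHom(\cI_Z,\cI_Z)$ is formal if and only if $Z$ consists only of smooth points or only of nodes.
\end{enumerate}
In particular, the statement of Conjecture \ref{conj} holds for $X$ if and only if $X$ is smooth.
\end{corollary}

Although formality fails, there is still an explicit local model for the moduli space.

\begin{theorem}\label{moduli}
Assume that $X$ has du Val singularities. Let $M$ be the moduli space of semistable sheaves on $X$ for any polarization and any Hilbert polynomial, and let $E=\bigoplus_{i=1}^m E_i^{\oplus n_i}$ be a polystable sheaf in $M$. There are a preprojective algebra $\Pi$ and a sum $e$ of $m$ of its vertex idempotents such that
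$$(M,[E])\cong\Big(\Rep(e\Pi e,n)/\!/\textstyle\prod_i GL(n_i),\,0\Big)$$
as analytic germs. The reduction of this quotient is an affine Nakajima quiver variety. In particular, $M_{\mathrm{red}}$ is normal and has rational Gorenstein singularities.
\end{theorem}

The closest earlier results are those of Papallo \cite{Pap} and of Craw, Gammelgaard, Gyenge and Szendr\H{o}i \cite{CGGS}. Papallo describes the normalization of the reduced moduli space for a primitive Mukai vector of positive rank, invertible determinant and a general polarization. The paper \cite{CGGS} identifies reduced Hilbert schemes of Kleinian singularities with quiver varieties. We use perverse sheaves as in the first paper, and algebras of the form $e\Pi e$ as in the second.

Section \ref{sec-dual} sets up the duality used throughout. The two implications of Theorem \ref{criterion} are proved in Sections \ref{sec-nec} and \ref{sec-suf}. Section \ref{sec-iso} proves Theorem \ref{main} and Corollary \ref{cor}, and Section \ref{sec-mod} proves Theorem \ref{moduli}. Section \ref{sec-rem} shows that the hypothesis on $X$ in Theorem \ref{criterion} cannot be dropped.

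\section{Periodic Objects and Duality}\label{sec-dual}

Suppose that an object $F=\bigoplus F_i$ of a DG enhanced category has a formal endomorphism algebra with cohomology $A$. Then the thick subcategory generated by $F$ embeds, at the DG level, in the category $\Perf(A)$ of perfect right DG modules. The object $F_i$ goes to $e_iA$, where $e_i$ is the projector onto $F_i$. It follows that $\RHom(F,F)$ is formal if and only if the full DG subcategory on the $F_i$ is formal. So multiplicities are irrelevant, and we assume $n_i=1$ until Section \ref{sec-mod}.

Put
$$H=\Ext^*(E,E),\qquad S=H^0=\bigoplus_i\C e_i,\qquad \Lambda=\Ext^*_\sg(E,E).$$
Products are compositions, and we omit shifts of morphisms from the notation. Let $K$ be the kernel of $H\to\Lambda$. It is the ideal of classes which factor through a perfect complex. Condition (i) of Theorem \ref{criterion} says that $K^1=0$.

Call $E$ \emph{periodic} if some homogeneous $\tau\in H$ of positive degree has a perfect cone.

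\begin{lemma}\label{periodic}
If $X$ is as in Theorem \ref{criterion}, then $E$ is periodic.
\end{lemma}

\begin{proof}
Let $i$ be the inclusion of a Cartier divisor with trivial normal bundle in a regular scheme. There is a triangle $Li^*i_*E\to E\to E[2]$ whose first term is perfect. This settles the case of a fiber.

The same triangle gives a class of degree $2$ with perfect cone over the local ring of each isolated hypersurface singularity $x$. If all singularities are of this kind, then $\cext^n(E,E)$ has finite support for $n\gg0$. Hence $H^n=\bigoplus_x\Ext^n_{\cO_x}(E_x,E_x)$ for $n\gg0$, and a common high power of the local classes defines $\tau$.
\end{proof}

Periodicity is the only consequence of that hypothesis on $X$ used in Sections \ref{sec-dual}--\ref{sec-suf}. We fix $\tau$; it is invertible in $\Lambda$.

\begin{lemma}\label{local}
Every homogeneous element of $\Lambda$ has the form $\tau^{-k}a$ with $a\in H$. An element $a\in H$ lies in $K$ if and only if $\tau^ka=0$ for some $k$.
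\end{lemma}

\begin{proof}
If $P$ is perfect, then $\Hom(P,E[j])=0$ for $j\gg0$. So any morphism from $P$ to a shift of $E$ is killed by a power of $\tau$. This gives the second statement. An element of $\Lambda^n$ is a fraction $s^{-1}a'$, where $s:E[n]\to F$ has a perfect cone. By the same observation, $\tau^k=s's$ for some $k$ and $s'$. Then $s^{-1}a'=\tau^{-k}s'a'$.
\end{proof}

By \cite[Theorem 3.1 and Proposition 5.12]{BD}, a trivialization of $\omega_X$ gives a functional on cyclic homology
$$\Tr:HC_{-2}(\Perf X)\longrightarrow\C$$
such that the pairing
\begin{equation}\label{serre}
\Hom(F,P[j])\times\Hom(P,F[2-j])\longrightarrow\C,\qquad (w,v)\longmapsto\Tr(wv)
\end{equation}
is nondegenerate for perfect $P$ and $F$. It remains so for all $F\in D^b(X)$. Indeed, for fixed $P$ and $j$, neither group changes if $F$ is replaced by a sufficiently long truncation of a locally free resolution.

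Let $\sigma$ be a power of $\tau$, of degree $\ell\geq4$, and form the triangle
\begin{equation}\label{tri}
Q\xrightarrow{\ q\ }E\xrightarrow{\ \sigma\ }E[\ell]\xrightarrow{\ r\ }Q[1].
\end{equation}
The complex $Q$ is perfect. Let $W=\Ext^*(E,Q)$, a right $H$-module.

\begin{lemma}\label{dual}
For $j>3-\ell$, the pairing $\langle w,y\rangle=\Tr(wyq)$ between $W^j$ and $H^{2-j}$ is nondegenerate.
\end{lemma}

\begin{proof}
Since $H^{<0}=0$, composition with $q$ identifies $H^n$ with $\Hom(Q,E[n])$ for $n<\ell-1$. Now apply \eqref{serre}.
\end{proof}

\begin{lemma}\label{kernel}
\begin{enumerate}
\item $K^j=0$ for $j\geq3$.
\item If $K^2e_l\neq0$, then $E_l$ is perfect.
\item If $E$ is connected and not perfect, and $K^1=0$, then $K=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma \ref{local}, any $a\in K^j$ is killed by some $\sigma$. So $a=qw$ with $w\in W^j$. For $j\geq 3$ we have $W^j=0$ by Lemma \ref{dual}, which gives (1).

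For (2), take $0\neq a\in K^2e_l$. We may assume $w=we_l$. Choose $w'\in W^0$ with $\langle w',a\rangle\neq0$. Then
$$\Tr(we_l\,qw'\,q)=\Tr(w'q\,wq)=\langle w',a\rangle\neq0.$$
Thus $e_lqw'$ is a nonzero multiple of $e_l$, and $E_l$ is a direct summand of $Q$.

For (3), suppose that $E_l$ is perfect. By \eqref{serre}, the Ext groups between $E_l$ and any other $E_i$, in either direction, are concentrated in degree $1$. They lie in $K^1$, so they vanish. Connectedness then gives $E=E_l$, a contradiction. Hence no $E_l$ is perfect. This gives $K^0=0$, and $K^2=0$ by (2).
\end{proof}

\section{Obstructions to Formality}\label{sec-nec}

Over a formal DG algebra, the cohomology of the cone of a map of free modules splits as the sum of a kernel and a cokernel. This is the mechanism behind the obstruction of Benson, Krause and Schwede \cite{BKS}. We apply it to the triangle \eqref{tri}.

\begin{proposition}\label{nec}
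Let $E$ be periodic, connected and not perfect. If $\RHom(E,E)$ is formal, then $K=0$.
\end{proposition}

\begin{proof}
By Lemma \ref{kernel} (1), $K$ is finite dimensional. So we can choose $\sigma$ such that $K=\{a\in H:\sigma a=0\}$.

In $\Perf(H)$, the object $Q$ becomes the DG module $H\oplus H[\ell-1]$ with differential $(a,a')\mapsto(0,\sigma a)$, and $q$ becomes the first projection. The submodule $K\oplus0$ consists of cocycles. We obtain a morphism of graded right $H$-modules
$$s:K\longrightarrow W,\qquad q\,s(a)=a.$$

We claim that $E_i$ is perfect whenever $e_iK\neq0$. Take $0\neq a\in e_iK^j$. Since $s(a)\neq0$, Lemma \ref{dual} gives $y\in H^{2-j}$ with
$$0\neq\langle s(a),y\rangle=\langle s(ay),1\rangle.$$
So $ay\neq0$, and $e_iK^2e_l\neq0$ for some $l$. By Lemma \ref{kernel} (2), $E_l$ is perfect. Then $\Hom(E_i,E_l)\cong\Ext^2(E_l,E_i)^*$ is nonzero, so $i=l$. This proves the claim.

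If $E_l$ is perfect and $E_i$ is not, then $\Ext^*(E_l,E_i)\subset e_iK=0$. By \eqref{serre} we also have $\Ext^*(E_i,E_l)=0$. As $E$ is connected and not perfect, it has no perfect summand. The claim now gives $K=0$.
\end{proof}

Condition (ii) will come from the fact that formality survives localization.

\begin{lemma}\label{telescope}
Let $B\to C$ be a morphism of DG algebras. Let $\tau\in H^*(B)$ be homogeneous and invertible in $H^*(C)$. Assume that the maps $a\mapsto\tau^{-k}a$ identify $H^*(C)$ with the direct limit of $H^*(B)$ under left multiplication by $\tau$. If $B$ is formal, so is $C$.
\end{lemma}

\begin{proof}
Let $T$ be the homotopy colimit of the right $B$-modules $B\to B[|\tau|]\to B[2|\tau|]\to\cdots$, with maps given by $\tau$. The hypothesis says that $T\cong C$ in $D(B)$. So $\RHom_B(C,C)$ is a homotopy limit of shifts of $C$ along right multiplication by $\tau$, which is a quasi-isomorphism. Therefore the natural morphism of DG algebras $C\to\RHom_B(C,C)$ is a quasi-isomorphism.

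Thus $C\simeq\RHom_B(T,T)$ is determined by the pair $(B,\tau)$ up to quasi-isomorphism. The same reasoning applies to $H^*(B)\to H^*(C)$ with zero differentials. If $B$ is formal, the two pairs are quasi-isomorphic, and hence $C\simeq H^*(C)$.
\end{proof}

\section{Lifting Formality from the Singularity Category}\label{sec-suf}

We prove the converse in three steps. First we construct a trace on $\Lambda$ for which the image of $H$ is its own orthogonal complement. Next we put this trace in a normal form. Finally we use it to move the minimal model of $\RHom(E,E)$ onto the subalgebra $H\subset\Lambda$.

Let $\cP\subset\cD$ be pretriangulated DG enhancements of $\Perf(X)\subset D^b(X)$. The Drinfeld quotient $\cD/\cP$ is obtained by adjoining to each object of $\cP$ an endomorphism $\epsilon$ with $d\epsilon=1$. By Keller's localization theorem \cite{Kel}, there is an exact sequence
$$HC_{-1}(\cD)\longrightarrow HC_{-1}(\cD/\cP)\xrightarrow{\ \partial\ }HC_{-2}(\cP).$$
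Set $\theta=\Tr\circ\,\partial$. Then
\begin{equation}\label{vanish}
\theta\text{ vanishes on the image of }HC_{-1}(\cD).
\end{equation}
This is the lift by Keller and Liu \cite{KeL} of a construction of Amiot; see also \cite{Gao}. Evaluating $\theta$ on endomorphisms gives a graded trace $\tr:\Lambda\to\C$ supported on $\Lambda^1$. We verify the properties that we need.

\begin{lemma}\label{lagr}
The form $\tr(xy)$ on $\Lambda$ is nondegenerate, each $\Lambda^n$ is finite dimensional, and the image of $H$ is its own orthogonal complement.
\end{lemma}

\begin{proof}
We first show that, in the notation of \eqref{tri},
\begin{equation}\label{residue}
\tr(\sigma^{-1}a)=\pm\Tr(raq)\qquad\text{for }a\in H^{\ell+1}.
\end{equation}
Represent $E[\ell]$ by the cone $E\oplus Q[1]$ of $q$. Then $\sigma$ is the first inclusion and $r$ is the second projection. The first projection $p$ satisfies $dp=\pm qr$. Hence $\sigma^{-1}a$ is represented by $pa\mp q\epsilon ra$.

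For a suitable sign, the Hochschild chain $z=pa\pm q\otimes ra$ of $\cD$ has boundary $\pm raq$, which is a chain of $\cP$. In $\cD/\cP$ the boundary of $q\epsilon\otimes ra$ is $\pm q\otimes ra\pm q\epsilon ra\pm raq\epsilon$. So $z$ is homologous to $pa\mp q\epsilon ra$ modulo the acyclic complex of chains on the objects of $\cP$. This gives $\partial[\sigma^{-1}a]=\pm[raq]$ and proves \eqref{residue}.

The image of $H$ is isotropic by \eqref{vanish}. Conversely, let $x\in\Lambda^n$ be orthogonal to it. By Lemma \ref{local} we can write $x=\sigma^{-1}a$ with $n+1>3-\ell$. By \eqref{residue}, $\langle ra,y\rangle=\pm\tr(xy)=0$ for all $y\in H^{1-n}$. Lemma \ref{dual} gives $ra=0$. So $a\in\sigma H$, and $x$ lies in the image of $H$.

It follows that $\Lambda^n/\im(H^n)$ embeds in $(H^{1-n})^*$, so $\Lambda^n$ is finite dimensional. The radical of the form lies in the image of $H$ and is stable under $\tau^{-1}$. Since $H^{<0}=0$, it is zero.
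\end{proof}

We now regard our algebras as categories with objects $E_1,\dots,E_m$. So tensor products are over $S$ and multilinear maps are $S$-bilinear. Koszul signs are understood, and $A_\infty$-morphisms need not be unital.

We use Connes' complex. For an $A_\infty$-category $A$, a cochain of arity $k\geq1$ is a functional on cyclically composable $k$-tuples in $A[1]$. Let $\lambda$ be the cyclic rotation and $N=1+\lambda+\dots+\lambda^{k-1}$. Let $b$ be the Hochschild differential and $b'$ the bar differential. Then
$$bN=Nb',\qquad \ker(1-\lambda)=\im N,\qquad \ker N=\im(1-\lambda).$$
In characteristic $0$, the product over all $k$ of the spaces of $\lambda$-invariant cochains, with differential $b$, computes the dual of cyclic homology.

Assume that $\RHom_\sg(E,E)$ is formal. Choose an $A_\infty$-quasi-isomorphism from it to the graded algebra $\Lambda$ inducing the identity on cohomology. Then $\theta$ is represented by a cyclic cocycle $\sum_{k\geq1}\theta_k$ on $\Lambda$, with $\theta_1=\tr$. The component $\theta_k$ is supported on tuples with $|a_1|+\dots+|a_k|=k$. The next lemma is a version of the noncommutative Darboux theorem of \cite{KS}.

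\begin{lemma}\label{darboux}
The quasi-isomorphism can be chosen so that $\theta$ is represented by $\tr$ alone.
\end{lemma}

\begin{proof}
Since $\Lambda$ has no higher products, each $\theta_k$ is a cocycle. Let $k\geq2$ be minimal with $\theta_k\neq0$. By Lemma \ref{lagr}, the equation
$$\tr\big(a_1\,\eta(a_2,\dots,a_k)\big)=\theta_k(a_1,\dots,a_k)$$
defines a Hochschild cocycle $\eta$ with values in $\Lambda$. Let $\xi$ be the cup product of the derivation $a\mapsto|a|a$ with $\eta$. It is a Hochschild cocycle of arity $k$ and internal degree $1-k$. Hence $\exp(c\xi)$ is an $A_\infty$-automorphism of $\Lambda$ for each $c\in\C$.

Up to an overall sign, $\tr\xi(a_1,\dots,a_k)=|a_1|\,\theta_k(a_1,\dots,a_k)$. Summing over rotations gives $N(\tr\circ\,\xi)=\pm k\theta_k$. So pullback by $\exp(c\xi)$ preserves the components of arity less than $k$ and replaces $\theta_k$ by $(1\pm ck)\theta_k$. Choose $c$ to kill this component, and repeat. The composite converges because the arities increase.
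\end{proof}

\begin{proposition}\label{suf}
Let $E$ be periodic. If $K=0$ and $\RHom_\sg(E,E)$ is formal, then $\RHom(E,E)$ is formal.
\end{proposition}

\begin{proof}
We view $H$ as a subalgebra of $\Lambda$. By Lemma \ref{lagr},
\begin{equation}\label{shape}
H^1=\{x\in\Lambda^1:\tr(e_ix)=0\text{ for all }i\},\qquad H^n=\Lambda^n\ \ (n\geq2).
\end{equation}
Choose a strictly unital minimal model $(H,m_2,m_3,\dots)$ of $\RHom(E,E)$. For degree reasons $H^+=H^{\geq1}$ is closed under all $m_j$, and $H$ is obtained from it by adjoining units. It suffices to prove that $H^+$ is formal.

The quotient functor gives an $A_\infty$-morphism $f=(f_1,f_2,\dots):H^+\to\Lambda$, with $f_1$ the inclusion. Equivalently, $f$ is a solution of $df+f^2=0$ of degree $1$ in the convolution DG algebra
$$\mathfrak g=\prod_{k\geq0}\Hom\big(H^+[1]^{\otimes k},\Lambda\big).$$
For $\alpha\in\mathfrak g$ without constant term, put $t(\alpha)=N(\tr\circ\,\alpha)$. The map $t$ kills graded commutators and intertwines $d$ with $\pm b$. The pullback of $\tr$ along $f$ is $t(f)$. By Lemma \ref{darboux} and \eqref{vanish}, we may therefore assume that
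\begin{equation}\label{exact}
t(f)=b\psi\quad\text{for a cyclic cochain $\psi$ on }H^+.
\end{equation}

Let $h\in\mathfrak g$ have degree $0$ and no constant term. The gauge transform
$$f'=(1+h)f(1+h)^{-1}-(dh)(1+h)^{-1}$$
is again an $A_\infty$-morphism. It still satisfies \eqref{exact}, because $t(f')=t(f)-t(d\log(1+h))$.

Let $k\geq2$, and suppose inductively that $f_j=0$ for $2\leq j<k$. Since $f_1$ is injective, the equation $df+f^2=0$ gives $m_j=0$ for $3\leq j\leq k$. The part of \eqref{exact} of arity $k$ is then $N(\tr\circ f_k)=b\psi_{k-1}$. Here and in the next two displays, $b$ and $b'$ involve only $m_2$. Write $\psi_{k-1}=N\psi'$. Then $N(\tr\circ f_k-b'\psi')=0$, so
\begin{equation}\label{decomp}
\tr\circ f_k=(1-\lambda)g+b'\psi'
\end{equation}
for some $g$. By degrees, we may take $g$ to be supported on $k$-tuples in $H^1$. Likewise we may take $\psi'$ to be supported on $(k-1)$-tuples with one entry in $H^2$ and the others in $H^1$.

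Take $h$ of arity $k-1$. Then $f'_j=f_j$ for $j<k$, and, with the appropriate direction for the rotation $\lambda$,
$$\tr\circ f'_k=\tr\circ f_k+(1-\lambda)\big(\tr\circ(hf_1)\big)\pm b'(\tr\circ\, h).$$
On tuples in $H^1$, the map $h$ takes values in $\Lambda^0$. By nondegeneracy we can choose these values so that $\tr\circ(hf_1)=-g$. On tuples with one entry in $H^2$ and the others in $H^1$, it takes values in $\Lambda^1$. Since $e_i\neq0$ in $\Lambda$, the trace is nonzero on each $e_i\Lambda^1e_i$. So we can choose these values so that $\tr\circ\,h=\mp\psi'$. Let $h$ vanish on all other tuples. By \eqref{decomp} we get $\tr\circ f'_k=0$.

Now $f'_k$ takes values in $H^+$. Indeed, its value has degree at least $2$ unless all inputs lie in $H^1$, and both cases are covered by \eqref{shape}. Transport the $A_\infty$-structure of $H^+$ along the isomorphism $\phi^{(k)}$ whose only components are the identity and $f'_k$. Replace $f$ by $f'\circ(\phi^{(k)})^{-1}$. This preserves \eqref{exact}, and now $f_j=0$ for $2\leq j\leq k$. The induction step is complete.

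The composite of the $\phi^{(k)}$ converges arity by arity. It is an $A_\infty$-isomorphism from $H^+$ to a structure with $m_j=0$ for all $j\geq3$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{criterion}]
The object $E$ is periodic by Lemma \ref{periodic}. Formality implies (i) by Proposition \ref{nec}, and (ii) by Lemmas \ref{local} and \ref{telescope}. Conversely, (i) gives $K=0$ by Lemma \ref{kernel} (3), and then Proposition \ref{suf} applies.
\end{proof}

\section{Case of Isolated Singularities}\label{sec-iso}

We now make condition (ii) explicit. Let $R=\C[[x,y,z]]/(F)$ have an isolated singularity, with $F$ of order at least $2$. We need the following known properties of $D_\sg(R)$.
\begin{enumerate}[(a)]
\item It is Hom-finite, idempotent complete and $2$-periodic, and its Serre functor is $[1]$. If $R$ is a node, there is a single indecomposable object, and its endomorphism ring is $\C$ \cite{Yos}.
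\item Every nonzero object generates it as a thick subcategory \cite{Tak}.
\item It has a strong generator \cite{BFK}.
\item The graded endomorphism algebra of the residue field is the $2$-periodic Clifford algebra of the quadratic part of $F$ \cite[Section 5]{Dyc}.
\end{enumerate}

\begin{proposition}\label{node}
The DG endomorphism algebra of a nonzero object of $D_\sg(R)$ is formal if and only if $R$ is a node.
\end{proposition}

\begin{proof}
The case of a node is known \cite[Section 5.5]{Dyc}. It also follows from (a): the indecomposable object has graded endomorphism algebra $\C[\xi^{\pm1}]$ with $|\xi|=1$. A cocycle representing $\xi$ defines a morphism from the free algebra $\C[\xi]$, to which Lemma \ref{telescope} applies.

Conversely, suppose that a nonzero object has a formal endomorphism algebra, with cohomology $A$. By (a) and (b), $D_\sg(R)\simeq\Perf(A)$. By (a), $A$ is graded Artinian and graded self-injective.

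We claim that $A$ is graded semisimple. If not, some finitely generated graded module $L$ is not projective. By self-injectivity it has infinite projective dimension. Resolve $L$ by finitely generated graded projectives $P_j$, with syzygies $\Omega^n\subset P_{n-1}$. No $\Omega^n$ is a direct summand of $P_{n-1}$. Let $T_n\in\Perf(A)$ be the total complex of $P_n\to\dots\to P_0$, and consider
$$T_n\longrightarrow L\longrightarrow\Omega^1[1]\longrightarrow\cdots\longrightarrow\Omega^n[n].$$
The last $n$ arrows vanish on cohomology. The composite is given by $P_n\to\Omega^n$. It is nonzero, since a null-homotopy would give a retraction $P_{n-1}\to\Omega^n$.

By the ghost lemma \cite[Lemma 4.11]{Rou}, $T_n$ cannot be built from $A$ using sums, shifts, summands and fewer than $n$ cones. This holds for all $n$. But by (c), every classical generator of $\Perf(A)$ is strong. This contradiction proves the claim.

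Every object of $\Perf(A)$ now has a graded semisimple endomorphism algebra. In particular this holds for the Clifford algebra in (d). A nonzero vector in the radical of the quadratic form would generate a nonzero nilpotent ideal of that algebra. So the form is nondegenerate, and $R$ is a node.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The perfect case is Proposition \ref{dav}. Completion gives a fully faithful functor $D_\sg(X)\to\prod_xD_\sg(\widehat\cO_{X,x})$, where $x$ runs over the singular points \cite{Orl}. So $\RHom_\sg(E,E)$ is a product of local factors. The factor at $x$ is zero exactly when $E$ is perfect at $x$. By Proposition \ref{node}, the product is formal if and only if $E$ is perfect away from the nodes. Now apply Theorem \ref{criterion}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
(1) A reflexive sheaf on $X$ is maximal Cohen--Macaulay. It is therefore perfect exactly where it is locally free, and $\Ext^1_\sg(E,E)=H^0(\cext^1(E,E))$. The local-to-global spectral sequence gives $K^1=H^1(\cend\,E)$.

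(2) The sheaf $\cI_Z$ is stable. It fails to be perfect exactly at the singular points of $X$ which lie in $Z$. If $p\in Z$ is a smooth point, then a nonzero map $\cI_Z\to\cO_p$ gives a class $\cI_Z\to\cO_p\to\cI_Z[1]$. This class is nonzero already over the local ring at $p$, and it lies in $K^1$.

By Theorem \ref{main}, it remains to show that $K^1=0$ when $Z$ consists of $n\geq1$ nodes. By (d), $\dim\Lambda^1=4n$. By Lemma \ref{lagr}, the image of $H^1$ in $\Lambda^1$ has dimension $4n-1$. On the other hand, since $H^1(\cO_X)=0$,
$$\dim\Ext^1(\cI_Z,\cI_Z)\leq\dim\Hom(\cI_Z,\cO_Z)+\dim\Ext^1(\cI_Z,\cO_X)=3n+(n-1).$$
Hence $K^1=0$.
\end{proof}

\section{Singularities of the Moduli Spaces}\label{sec-mod}

Let $X$ have du Val singularities and let $\pi:Y\to X$ be its minimal resolution. Then $\omega_Y$ is trivial. We use the category $\mathrm{Per}={}^{-1}\mathrm{Per}(Y/X)$ of perverse coherent sheaves, which is the heart of a t-structure on $D^b(Y)$.

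By \cite[Section 3]{VdB}, $\mathrm{Per}$ is the category of coherent modules over a coherent $\cO_X$-algebra $\cA$. This algebra can be chosen to have an idempotent $\iota$ such that $\iota\cA\iota=\cO_X$ and $R\pi_*$ is multiplication by $\iota$. Thus $\mathrm{Coh}(X)$ is the Serre quotient $\mathrm{Per}/\cC$, where $\cC=\ker R\pi_*$. The category $\cC$ is the extension closure of the sheaves $\cO_C(-1)$, where $C$ runs over the exceptional curves.

For $i\leq m$, let $F_i$ be the image of the natural map
$$\cA\iota\otimes E_i\longrightarrow\mathcal{H}\mathit{om}(\iota\cA,E_i).$$
Then $\iota F_i=E_i$, and $F_i$ has no nonzero subobject or quotient in $\cC$. In particular $\Hom(F_i,F_j)$ embeds in $\Hom(E_i,E_j)$. Let $F_{m+1},\dots,F_s$ be the sheaves $\cO_C(-1)$. Then $F=\bigoplus_{i\leq s}F_i$ is polysimple on $Y$.

By Serre duality, the Ext-quiver of $F$ is a double quiver. Let $\Pi$ be its preprojective algebra and let $e=e_1+\dots+e_m$. The quotient $\Pi/\Pi e\Pi$ is the preprojective algebra of a union of ADE graphs, so it is finite dimensional. Hence every sufficiently long path lies in $\Pi e\Pi$. It follows that $e\Pi e$ is a finitely generated algebra and that $\Pi e$ is a finitely generated right module over it.

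Write $\langle E\rangle$ and $\langle F\rangle$ for the extension closures of the $E_i$ and of the $F_i$. Because $E$ and $F$ are polysimple, these subcategories are closed under kernels and cokernels.

\begin{lemma}\label{corner}
$\langle E\rangle$ is equivalent to the category of finite dimensional nilpotent $e\Pi e$-modules, with $E_i$ corresponding to the simple module at the vertex $i$.
\end{lemma}

\begin{proof}
The category $\langle F\rangle$ is equivalent to that of nilpotent representations of the Ext-quiver, with relations dual to the products $m_k:\Ext^1(F,F)^{\otimes k}\to\Ext^2(F,F)$ of a minimal model; see \cite[Section 7.7]{Kel2}. By Proposition \ref{dav} on $Y$, only $m_2$ occurs. So $\langle F\rangle$ is the category of finite dimensional nilpotent $\Pi$-modules.

The subcategory $\cC$ consists of the modules killed by $e$. The functor $L\mapsto eL$ has the fully faithful left adjoint $\Pi e\otimes_{e\Pi e}-$. This adjoint preserves finite dimensionality and nilpotence, since $\Pi e$ is a finitely generated graded module. So $\langle F\rangle/\cC$ is the category of finite dimensional nilpotent $e\Pi e$-modules.

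It remains to see that $\langle F\rangle$ is the full preimage of $\langle E\rangle$ in $\mathrm{Per}$. If a morphism has kernel and cokernel in $\cC$, then its source lies in $\langle F\rangle$ if and only if its target does. When $\iota G\cong E_i$, the object $\cA\iota\otimes E_i$ maps in this way to both $G$ and $F_i$. So $G\in\langle F\rangle$. For general $G$ with $\iota G\in\langle E\rangle$, lift a filtration of $\iota G$ to $G$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{moduli}]
Let $G=\mathrm{Aut}(E)=\prod GL(n_i)$. By Luna's slice theorem on the Quot scheme, $\widehat\cO_{M,[E]}$ is the ring of invariant functions on the base of a $G$-equivariant semiuniversal deformation of $E$. Such a deformation is unique up to equivariant isomorphism \cite{Rim}.

A deformation of $E$ over a local Artin algebra $T$ is an object of $\langle E\rangle$ with an action of $T$, which is flat over $T$ and has special fiber $E$. Flatness, base change and equivariance are preserved by the linear equivalence of Lemma \ref{corner}. On the module side, the completion of $\Rep(e\Pi e,n)$ at the fixed point $0$ is an equivariant semiuniversal deformation. So $\widehat\cO_{M,[E]}$ is the complete local ring of $\mathfrak Z=\Rep(e\Pi e,n)/\!/G$ at $0$. Artin approximation gives the isomorphism of analytic germs.

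Extend $n$ by a dimension vector $n'$ on the remaining vertices. Let $\mathfrak M$ be the affine quotient of $\Rep(\Pi,(n,n'))$. The functor $L\mapsto eL$ defines a morphism $\rho:\mathfrak M\to\mathfrak Z$.

We claim that $\rho$ is a closed immersion. Functions on $\mathfrak M$ are generated by traces of cycles \cite{LP}. An ADE preprojective algebra over $\C$ is spanned by commutators in positive degrees \cite{MOV}. So a cycle of positive length is congruent modulo $[\Pi,\Pi]$ to an element of $\Pi e\Pi$, and hence to an element of $e\Pi e$. Its trace is therefore pulled back from $\mathfrak Z$, which proves the claim.

Moreover, $\rho$ is surjective if all entries of $n'$ are large. Indeed, for an $e\Pi e$-module $L_0$ of dimension vector $n$, the module $L=\Pi e\otimes_{e\Pi e}L_0$ satisfies $eL=L_0$. Its dimension is bounded independently of $L_0$. Adding simple modules at the remaining vertices brings its dimension vector to $(n,n')$.

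Thus $\mathfrak Z_{\mathrm{red}}\cong\mathfrak M_{\mathrm{red}}$. The latter is normal \cite{CB} and has symplectic, hence rational Gorenstein, singularities \cite{BS}.
\end{proof}

\section{The Remaining Case}\label{sec-rem}

It is natural to ask whether Theorem \ref{criterion} holds for every Gorenstein surface with trivial canonical bundle. The answer is no, even for normal crossing surfaces.

\begin{proposition}
There are a projective normal crossing surface $X$ with $\omega_X\cong\cO_X$ and a stable non-perfect sheaf $E$ on $X$ such that $\RHom(E,E)$ is formal and $K^1\neq0$.
\end{proposition}

\begin{proof}
Let $V$ be the blow-up of $\mathbb P^2$ in ten points of a smooth cubic. Let $D=\{s=0\}$ be the strict transform of the cubic, so that $D\in|-K_V|$ and $D^2=-1$. Let $X$ be the surface $y(y-s)=0$ in the total space of $\cO_V(D)$. It consists of two copies of $V$ glued along $D$, and $\omega_X$ is trivial by adjunction.

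Identify $V$ with the component $y=0$. Choose $p\in V\setminus D$, and let $E\subset\cO_V$ be the ideal of $p$. It is a stable sheaf on $X$ for every polarization. The resolution of $\cO_V$ whose differentials are alternately $y$ and $y-s$ shows that the only nonzero sheaves $\cext^n_X(E,E)$ are
$$\cext^0=\cO_V,\qquad\cext^1=\cO_p^{\oplus2},\qquad\cext^{2j}=\cO_D(2jD)\quad(j\geq1).$$
In particular $E$ is not perfect. The line bundles $\cO_D(2jD)$ have negative degree, so they have only first cohomology. Hence $H^+$ is concentrated in odd degrees. Every product $m_k$ of odd classes has positive even degree, so it vanishes. Thus $\RHom(E,E)$ is formal.

The group $\Ext^1(E,E)=\C^2$ consists of the classes $E\to\cO_p\to E[1]$. As $\cO_p$ is perfect, $K^1=\C^2$.
\end{proof}

By Proposition \ref{nec}, this sheaf is not periodic. We have no criterion for formality of objects which are not periodic. We have also not classified the objects satisfying condition (ii) of Theorem \ref{criterion} when the singularities are not isolated.

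\end{document}
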